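\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\imb}{\operatorname{imb}}
\newcommand{\col}{\operatorname{col}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Pre}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\epsilon}

\title{Deterministic Distributed Expander Decomposition in $2^{O(\sqrt{\log n})}$ Rounds, and in Polylogarithmic Rounds on Dense Graphs}
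\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(\eps,\phi)$-expander decomposition splits a graph into clusters of conductance at least $\phi$ and cuts at most an $\eps$ fraction of the edges. In the $\CONGEST$ model, randomized algorithms find one in $\poly(\eps^{-1},\log n)$ rounds. The fastest deterministic algorithm, due to [Chang and Saranurak, FOCS 2020], takes $\poly(\eps^{-1})2^{O(\sqrt{\log n\log\log n})}$ rounds for $\phi=\poly(\eps)2^{-O(\sqrt{\log n\log\log n})}$.

We give a deterministic algorithm that takes $\poly(\eps^{-1})2^{O(\sqrt{\log n})}$ rounds for $\phi=\eps\,2^{-O(\sqrt{\log n})}$. On graphs of average degree $n^{\Omega(1/\log\log n)}$, it takes $\poly(\eps^{-1},\log n)$ rounds for $\phi=\eps/\poly\log n$. This answers, for such graphs, the question of Chang and Saranurak on deterministic polylogarithmic-round decomposition. For sparser graphs the question remains open. In both results the clusters are vertex-induced and $\phi$ is linear in $\eps$.
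\end{abstract}

\section{Introduction}

This paper studies the $\CONGEST$ model. The network is a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges, and every vertex has its own identifier of $O(\log n)$ bits. Time is divided into synchronous rounds. In a round, a vertex may send one \emph{word} of $O(\log n)$ bits over each incident edge. Local computation is free.

\paragraph{Expander routing.}
On a graph of conductance $\phi$, the algorithm of Ghaffari, Kuhn, and Su~\cite{GKS17} lets every vertex $v$ exchange $\deg(v)$ words with arbitrary partners. Ghaffari and Li~\cite{GL18} brought its cost down to $\poly(\phi^{-1})2^{O(\sqrt{\log n})}$ rounds. Both algorithms are randomized. Chang and Saranurak~\cite{CS20} found a deterministic algorithm, and Chang, Huang, and Su~\cite{CHS24} improved it to $\poly(\phi^{-1})2^{O(\sqrt{\log n\log\log n})}$ rounds.

\paragraph{Expander decompositions.}
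To use such tools on an arbitrary graph, one first splits it into expanders. Let $\vol(S)=\sum_{v\in S}\deg(v)$, and let $E(S,S')$ be the set of edges between $S$ and $S'$. A set $C\subseteq V$ is a \emph{$\phi$-expander} if
\[
|E(S,C\setminus S)|\ \ge\ \phi\cdot\min\{\vol(S),\vol(C\setminus S)\}\qquad\text{for all }S\subseteq C.
\]
An \emph{$(\eps,\phi)$-expander decomposition} is a partition of $V$ into $\phi$-expanders with at most $\eps m$ edges between different parts. Each vertex must learn which of its edges these are. Our clusters are vertex-induced and their volumes use the degrees in $G$, so this definition is stronger than the edge-based one in~\cite{CS20}.

A decomposition with $\phi=\Omega(\eps/\log n)$ always exists. Sequential algorithms come within a polylogarithmic factor of this in randomized near-linear time~\cite{SW19} and in deterministic almost-linear time~\cite{Chu23}; see also~\cite{CGL20,BJS26}.

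\paragraph{Distributed expander decompositions.}
The first distributed algorithms were randomized and needed polynomially many rounds to reach polylogarithmic conductance~\cite{CPZ19,CS19}. Chang and Saranurak~\cite{CS20} reduced the randomized complexity to $\poly(\eps^{-1},\log n)$. Chen, Meierhans, Probst Gutenberg, and Saranurak~\cite{CMPS25} then obtained such a bound with vertex-induced clusters and $\phi=\eps/\poly\log n$.

The main theorem of~\cite{CS20} is deterministic. For $\sqrt{\log\log n/\log n}\le\gamma<1$, it gives $\phi=\poly(\eps)\log^{-O(1/\gamma)}n$ in $\poly(\eps^{-1})n^{O(\gamma)}$ rounds. The fastest setting takes $\poly(\eps^{-1})2^{O(\sqrt{\log n\log\log n})}$ rounds. To our knowledge, no faster deterministic algorithm for general graphs has been published; for example, \cite{CHS24} still relies on this one. Chang and Saranurak asked whether polylogarithmically many rounds suffice.

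\subsection{Our Contribution}

We improve the deterministic bound on all graphs, and we make it polylogarithmic when the average degree is not too small.

\begin{theorem}[General graphs]\label{thm-general}
For every $0<\eps<1$, a deterministic algorithm finds an $(\eps,\phi)$-expander decomposition with $\phi=\eps\,2^{-O(\sqrt{\log n})}$ in $\poly(\eps^{-1})2^{O(\sqrt{\log n})}$ rounds.
\end{theorem}

\begin{theorem}[Dense graphs]\label{thm-dense}
Fix a constant $a>0$. For every $0<\eps<1$, on graphs of average degree at least $n^{a/\log\log n}$, a deterministic algorithm finds an $(\eps,\phi)$-expander decomposition with $\phi=\eps/\poly\log n$ in $\poly(\eps^{-1},\log n)$ rounds.
\end{theorem}

Both are cases of one tradeoff. The vertices know $n$ and the parameters in its statement.

\begin{theorem}[Tradeoff]\label{thm-main}
Let $0<\eps<1$, and let $L$ be an integer with $1\le L\le\lceil\sqrt{\log n}\,\rceil$. Let $d=1$, or let $d>1$ be a lower bound on the average degree. A deterministic algorithm finds an $(\eps,\phi)$-expander decomposition with
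\[
\phi=\frac{\eps}{2^{O(L)}\log^{12}n}\qquad\text{in}\qquad \poly(\eps^{-1},\log n)\cdot 2^{O(L)}\cdot\Bigl(1+\frac{n^{1/L}}{d}\Bigr)\quad\text{rounds.}
\]
\end{theorem}

Theorem~\ref{thm-general} takes $L=\lceil\sqrt{\log n}\,\rceil$ and $d=1$. Theorem~\ref{thm-dense} takes $L=\lceil a^{-1}\log\log n\rceil$. For $L\approx1/\gamma$, Theorem~\ref{thm-main} replaces the loss $\log^{O(1/\gamma)}n$ of~\cite{CS20} by $2^{O(1/\gamma)}$ times a fixed power of $\log n$. If messages have $B$ words, the same proof allows $Bd$ in place of $d$. Messages of $n^{\Theta(1/\log\log n)}$ bits therefore give polylogarithmically many rounds on every graph.

The results have two limitations. First, we do not obtain polylogarithmically many rounds on sparse graphs in $\CONGEST$. Second, unlike~\cite{CS20}, we use the free local computation of the model: the vertices find a certain table of polynomial size by exhaustive search. The table does not depend on the edges of the network. Once it is known, all local computation takes polynomial time.

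\subsection{Preliminaries}

\paragraph{Notation.}
Logarithms written $\log$ have base two, $\|\cdot\|$ is the $\ell_1$ norm, and $(x)_+=\max\{x,0\}$. For a function $x$ on vertices, $x(S)=\sum_{v\in S}x(v)$. In the proofs, $L$ is any integer with $1\le L\le\log n$, and
\[
Z=2^L\log n .
\]
We assume that $n$ is large and $\eps\ge n^{-2}$. Otherwise the connected components, which are $n^{-2}$-expanders, form a valid output.

\paragraph{Walks.}
A family of walks has \emph{congestion} $c$ if it traverses each edge at most $c$ times, and \emph{dilation} $\ell$ if each walk has length at most $\ell$. One word can be sent along every walk in $c\ell$ rounds.

\paragraph{Low-diameter decompositions.}
A \emph{Steiner tree} of a vertex set is a tree in the graph that contains the set. We use the edge version of the decomposition of Rozho\v{n} and Ghaffari.

\begin{lemma}[{\cite{RG20}; see \cite[Lemma B.2]{CS20}}]\label{lem-ldd}
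For $0<\rho<1$, a deterministic algorithm with $O(\rho^{-2}\log^6n)$ rounds partitions the vertices into clusters so that at most a $\rho$ fraction of the edges join different clusters. Each cluster has a Steiner tree of diameter $O(\rho^{-1}\log^3n)$, and each edge lies in $O(\log n)$ of these trees.
\end{lemma}

We also apply this lemma to virtual multigraphs of size $n^{O(1)}$. To do so, subdivide every edge and halve $\rho$. With a Steiner tree of diameter $D$, the vertices of a cluster can all learn a sum or minimum of one word per vertex, or number their items consecutively, in $O(D)$ rounds. We call such an operation an \emph{aggregation}.

\paragraph{Entropy.}
Let $\Ent$ denote entropy in nats. If $\bar p=\sum_iw_ip_i$ is a mixture of distributions, Pinsker's inequality gives
\begin{equation}\label{eq-pinsker}
\Ent(\bar p)-\sum_iw_i\Ent(p_i)=\sum_iw_i\,\mathrm{KL}(p_i\,\|\,\bar p)\ \ge\ \frac12\sum_iw_i\|p_i-\bar p\|^2 .
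\end{equation}

\subsection{Technical Overview}

Like~\cite{CGL20,CS20}, we use the cut-matching game of Khandekar, Khot, Orecchia, and Vishnoi~\cite{KKOV07}. Its cut player receives a virtual graph $H$ on $N$ nodes. It must find a balanced sparse cut of $H$ or certify that $H$ is well connected. The earlier algorithms do this by playing smaller games recursively, and each of the $L$ levels of recursion loses a polylogarithmic factor. We play a single game, and our cut player loses a constant factor per level.

\paragraph{Trying to route.}
Write the address of a node as $L$ digits in base $k\approx N^{1/L}$. We try to route from every node to every address, one digit at a time. For each prefix $p$, a set of random \emph{hubs} send many tokens, which first take a random walk and are then routed to nodes with prefix $p$. To fix the next digit, a later token follows one of these routes back to its hub and leaves on another that ends at the right digit. Lengths and congestion grow by a constant factor per level. If most tokens arrive, the routes certify that $H$ is well connected.

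Hierarchies of this kind come from randomized routing~\cite{GKS17,GL18}. The idea of joining paths with matching labels also appears in short cycle decomposition~\cite{PY19} and in Wagner's generalized birthday algorithm~\cite{Wag02}. The difficulty here is that $H$ is arbitrary, so routing may fail, and we must then find a cut.

\paragraph{Turning a failure into a cut.}
Routing fails only if many hubs see a biased next digit. This yields a \emph{witness}: a vector-valued function on the nodes whose expectation after a random walk still depends on the starting node. Every prefix offers its own witness, and there are too many to test one by one. We pass them up the hierarchy. At each level, every low-diameter cluster of hubs keeps the best of its candidates and appends an encoding of its own name. This loses a constant factor per level. The final witness gives a balanced sparse cut of $H$.

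\paragraph{Removing the randomness.}
The graph $H$ is sparse, so it has a description of $N\poly(Z)$ bits. We use many more hubs than this, and we tolerate a small fraction of errors. The failure probability is then small enough for a union bound over \emph{all} graphs $H$, so one table of random choices works for all of them. Such union bounds go back to Adleman~\cite{Adl78}, and Chang, Kopelowitz, and Pettie~\cite{CKP19} used one in the $\mathsf{LOCAL}$ model.

\paragraph{Using high degrees.}
The cut player runs in $\poly(Z)$ rounds, but its messages have $b=n^{O(1/L)}\poly(Z)$ words. We therefore want every edge of $H$ to be a \emph{bundle} of $b$ walks with the same two ends. A flow in a dense graph need not contain any bundle. We show that its paths can be deterministically reconnected into bundles, at a cost of $3^L$ in length and congestion. High degrees then pay for the long messages.

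\subsection{Organization}

Section~\ref{sec-decomp} reduces Theorem~\ref{thm-main} to finding a balanced sparse cut or a large expander. Section~\ref{sec-cut} solves that task with the cut-matching game, and Section~\ref{sec-player} constructs the cut player. Section~\ref{sec-open} lists open questions. Appendix~\ref{sec-flow} contains the flow and trimming lemmas, and Appendix~\ref{sec-bundle} shows how to form bundles.

\section{Distributed Expander Decomposition}\label{sec-decomp}

Our subroutines run in a multigraph with $n$ vertices, in which every parallel edge carries its own word per round. They work inside a vertex set $U$ that has a Steiner tree of diameter at most $D\ge1$. For $S\subseteq U$ we write $\partial S=E(S,U\setminus S)$. Degrees and volumes always refer to the whole multigraph.

\begin{definition}[Cut or expander]\label{def-task}
Given $U$ and parameters $\psi,\phi,\gamma$, find one of the following.
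\begin{description}
\item[Cut:] A set $S\subseteq U$ with $\gamma\vol(U)\le\vol(S)\le\vol(U)/2$ and $|\partial S|\le\psi\vol(S)$.
\item[Expander:] A $\phi$-expander $C\subseteq U$ with $\vol(U\setminus C)\le\psi\vol(U)$.
\end{description}
\end{definition}

\begin{theorem}[Deterministic cut or expander]\label{thm-task}
Let $n^{-3}\le\psi<1$. There are
\[
\delta=n^{O(1/L)}\poly(Z),\qquad \phi=\frac{\psi}{2^{O(L)}\log^{11}n},\qquad \gamma=\frac1{\poly(Z/\psi)}
\]
with the following property. If all vertices of $U$ have degree at least $\delta$ and $\vol(U)\le9n^4\delta$, then the task of Definition~\ref{def-task} can be solved deterministically in $D\poly(Z/\psi)$ rounds. Only the edges inside $U$ and the Steiner tree are used.
\end{theorem}

\subsection{Main Algorithm}

We prove Theorem~\ref{thm-main} from Theorem~\ref{thm-task}, with $\psi=\eps/(12\log n)$.

First, every vertex of degree less than $\eps d/8$ becomes a singleton cluster. This cuts at most $\eps dn/8\le\eps m/4$ edges if $d>1$, and none if $d=1$. Next, replace every edge of $G$ by $\omega=\lceil8\delta/(\eps d)\rceil$ parallel edges. This scales all cuts and volumes equally, and one round of the multigraph costs $\omega$ rounds of $G$. The remaining vertices now have degree at least $\delta$, and the total volume is at most $\omega n^2\le9n^4\delta$.

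These vertices form the first \emph{piece}. We run $\Pi=\lceil2\gamma^{-1}\ln n\rceil+1$ phases, each with two steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem-ldd} with $\rho=\eps/(4\Pi)$ to the graph formed by the edges inside the pieces.
\item Apply Theorem~\ref{thm-task} to all resulting clusters $U$ in parallel. If it returns a cut $S$, then $S$ and $U\setminus S$ are pieces of the next phase. If it returns an expander $C$, then $C$ and the singletons of $U\setminus C$ are final clusters.
\end{enumerate}
Every piece has volume between $\omega$ and $\omega n^2$, and each phase shrinks the largest volume by a factor of at most $1-\gamma$. So no piece survives $\Pi$ phases. All final clusters are $\phi$-expanders, with $\phi=\eps/(2^{O(L)}\log^{12}n)$.

\paragraph{The number of removed edges.}
Step~1 cuts at most an $\eps/4$ fraction of the edges over all phases. For a cut $S$ in Step~2, charge $\psi\deg(v)$ to each $v\in S$. The volume of the piece of $v$ at least halves, so $v$ is charged at most $2\log n$ times. These cuts thus remove at most a $4\psi\log n=\eps/3$ fraction. The sets $U$ that return an expander are disjoint, so their singletons remove at most a $2\psi\le\eps/6$ fraction. With the low-degree vertices, the total fraction is at most $\eps$.

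\paragraph{Round complexity.}
Both $\Pi$ and $D$ are $\poly(Z/\eps)$, and sharing the Steiner trees costs a factor $O(\log n)$. The algorithm therefore takes
\[
\omega\cdot\poly(Z/\eps)=\poly(\eps^{-1},\log n)\cdot2^{O(L)}\cdot\bigl(1+n^{O(1/L)}/d\bigr)
\]
rounds of $G$. Multiplying $L$ by a suitable constant turns $n^{O(1/L)}$ into $n^{1/L}$ and keeps $L\le\log n$. This proves Theorem~\ref{thm-main}. \qed

\section{Deterministic Sparse Cut Computation}\label{sec-cut}

Here we prove Theorem~\ref{thm-task}. Let
\[
\beta=12^{-L}/320 .
\]
The main tool is the following theorem, proved in Section~\ref{sec-player}. We call the vertices of $H$ \emph{nodes}, and $\partial_HX$ is the set of edges of $H$ that leave $X$.

\begin{theorem}[Cut player]\label{thm-player}
Let $N=2^\nu\le n^{O(1)}$ and $1\le r=O(\beta^{-1}\log n)$. There are $\alpha=2^{O(L)}\log^{10}n$ and $b=n^{O(1/L)}\poly(Z)$ with the following property. Let $H$ be a multigraph on the node set $\{0,1\}^\nu$, given as a list of $r$ possibly empty matchings. A deterministic algorithm finds one of the following.
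\begin{description}
\item[Cut:] A set $X$ with $\beta N\le|X|\le N/2$ and $|\partial_HX|\le|X|/4$.
\item[Linked set:] A set $W$ with $|W|\ge N/2$ such that $|X\cap W|\le\alpha|\partial_HX|$ whenever $|X|\le N/2$.
\end{description}
It uses $\poly(Z)$ rounds of $H$ with messages of $b$ words, and $\poly(Z)$ aggregations over all nodes.
\end{theorem}

\paragraph{Parameters.}
Let $\theta=\beta/40$ and $c=\lceil8/\psi\rceil$. Let $q_0=n^{O(1/L)}$ be the field size in Lemma~\ref{lem-bundle}. We fix the ratio
\[
\delta/b=\lceil4L^2q_0/\theta^2\rceil
\]
before choosing $b$. Then $N_0=9n^4\delta/b$ is $n^{O(1)}$. Let $r=\lceil8\beta^{-1}\ln N_0\rceil+1$, and take integers $\alpha$ and $b$ for which Theorem~\ref{thm-player} holds for all $N\le N_0$. This gives $\delta=n^{O(1/L)}\poly(Z)$.

\subsection{Cut-matching Game}

Each $v\in U$ offers $\lfloor\deg(v)/b\rfloor\ge\deg(v)/(2b)$ nodes. Number these consecutively and keep the first $N$, where $N$ is the largest possible power of two. Then
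\begin{equation}\label{eq-N}
\vol(U)/4\le bN\le\vol(U),
\end{equation}
and in particular $N\le N_0$. Each node is simulated by the vertex that offered it, called its \emph{host}.

\begin{lemma}[Matching player]\label{lem-matching}
Given a set $X$ of nodes with $\beta N\le|X|\le N/2$, in $D\poly(Z/\psi)$ rounds we can find one of the following.
\begin{description}
\item[Cut:] A cut as in Definition~\ref{def-task}, with $\gamma=\theta/8$.
\item[Match:] A matching of size at least $|X|/2$ between $X$ and its complement, with $b$ walks inside $U$ between the hosts of each matched pair. The walks have congestion $3^Lc$ and dilation $3^Lc/\theta$.
\end{description}
\end{lemma}
\begin{proof}
Let $x(v)$ and $y(v)$ be $b$ times the number of nodes at $v$ that are inside and outside $X$, respectively. Apply Lemma~\ref{lem-route}. If it does not return a cut, it gives at least $b|X|-4\theta\vol(U)$ walks with congestion $c$ and dilation $c/\theta$. Lemma~\ref{lem-bundle} turns them into bundles of $b$ walks and loses at most $\theta\vol(U)$ more. By~\eqref{eq-N},
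\[
5\theta\vol(U)=\beta\vol(U)/8\le b|X|/2,
\]
so there are at least $|X|/2$ bundles. At most $x(v)/b$ of them start at $v$, and at most $y(v)/b$ end there. Hence their ends can be assigned to distinct nodes on the correct sides.
\end{proof}

The game starts with an empty graph $H$. In each iteration we run Theorem~\ref{thm-player}. If it returns a linked set, the game ends. If it returns a cut $X$, we run Lemma~\ref{lem-matching}, and either output its cut or add its matching to $H$. The potential argument below is that of~\cite{KKOV07}, for partial matchings as in~\cite{CS20}.

\begin{lemma}[Number of iterations]\label{lem-game}
Fewer than $r$ matchings are added.
\end{lemma}
\begin{proof}
Give each node $u$ a distribution $p_u$ on the nodes, initially concentrated on $u$. When an edge $\{u,v\}$ is added, replace $p_u$ and $p_v$ by their average. The potential $\sum_u\Ent(p_u)$ starts at $0$ and never exceeds $N\ln N$.

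Consider an iteration with cut $X$ and new matching $M$. The sum $\sum_up_u(X)$ always equals $|X|$. The sum $\sum_{v\notin X}p_v(X)$ started at $0$. It changed only because of edges in $\partial_HX$, by at most $1/2$ for each. Therefore
\[
\sum_{u\in X}\bigl(1-p_u(X)\bigr)=\sum_{v\notin X}p_v(X)\le|\partial_HX|/2 .
\]
Write the edges of $M$ as $\{u,v\}$ with $u\in X$. Since $|\partial_HX|\le|X|/4\le|M|/2$,
\[
\sum_{\{u,v\}\in M}\bigl(p_u(X)-p_v(X)\bigr)\ge|M|-|\partial_HX|\ge|M|/2 .
\]
By~\eqref{eq-pinsker}, the edge $\{u,v\}$ raises the potential by at least $\|p_u-p_v\|^2/4\ge(p_u(X)-p_v(X))^2$. By Cauchy--Schwarz, the total increase is at least $|M|/4\ge\beta N/8$. So at most $8\beta^{-1}\ln N<r$ matchings are added.
\end{proof}

All walks together have congestion at most $r3^Lc$. A message of $b$ words crosses an edge of $H$ by sending one word along each of its $b$ walks. Thus a round of $H$ costs $\poly(Z/\psi)$ rounds, and the game costs $D\poly(Z/\psi)$ rounds.

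\subsection{Extracting an Induced Expander}

Suppose the game ends with a linked set $W$. Let $w(v)$ be $b$ times the number of nodes of $W$ at $v$. Then $w\le\deg$, and $w(U)\ge\vol(U)/8$ by~\eqref{eq-N}.

Call $S\subseteq U$ \emph{light} if the set $X$ of nodes that it hosts has size at most $N/2$. Of any two disjoint sets, at least one is light. Each edge of $\partial_HX$ has $b$ walks that cross $\partial S$. So every light set satisfies
\[
w(S)\le\alpha b|\partial_HX|\le\alpha r3^Lc\,|\partial S| .
\]

Choose an integer $J=O(\log n)$ with $2^J>4J\cdot 9n^4\delta$, and let $\theta'=\psi/(24J)$. Apply Lemma~\ref{lem-route} with $x=\deg$, $y=8w$, and parameter $\theta'$. If it returns a cut, we output it. Otherwise we get a flow of congestion $c$ that leaves an excess $z$ with $z(U)\le\psi\vol(U)/(8J)$. Summing flow conservation over a light set $S$ gives
\[
\vol(S)\le c|\partial S|+8w(S)+z(S)\le\kappa|\partial S|+z(S),\qquad\kappa=c+8\alpha r3^Lc .
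\]
Lemma~\ref{lem-trim} now finds a $3/(8\kappa)$-expander $C$ with $\vol(U\setminus C)\le8Jz(U)\le\psi\vol(U)$. Since $\kappa=2^{O(L)}\psi^{-1}\log^{11}n$, this proves Theorem~\ref{thm-task} with $\gamma=\min\{\theta,\theta'\}/8$. \qed

\section{The Cut Player}\label{sec-player}

This section proves Theorem~\ref{thm-player}. Let $\NN=\{0,1\}^\nu$. The \emph{lazy walk} picks one of the $r$ matchings uniformly and, if the current node is matched in it, moves to the partner with probability $1/2$. Its matrix $Q$ is symmetric and doubly stochastic, and $Q(v,v)\ge1/2$.

\paragraph{Addresses.}
Divide the $\nu$ bits of an address into $L$ consecutive \emph{digits} of at most $\lceil\nu/L\rceil$ bits each. For $0\le i<L$, digit $i+1$ takes $k_i$ values, where $k_i$ divides $k=2^{\lceil\nu/L\rceil}$. Let $\Pre_i$ be the set of prefixes with $i$ digits, and let $\NN_p$ be the set of nodes with prefix $p$. The children of $p\in\Pre_i$ are the prefixes $pa$ with $a\in[k_i]$. Thus $\Pre_0=\{\emptyset\}$ and $\Pre_L=\NN$.

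\paragraph{Parameters.}
Let $q_1=O(\log^2n)$ be a prime larger than $2\lceil\log^2n\rceil$. Set
\[
\eta=12^{-L}/200,\qquad q=k+Lq_1^2,\qquad t=\Theta(r^3\beta^{-5}\log^7n),\qquad \ell=3^Lt,
\]
where $t$ is an integer with a large enough constant. Let $\tau=\Theta(q/\eta^2)$ be a large enough multiple of $k$. Let $R=\poly(q,Z)$ be a large enough integer, as required in Lemma~\ref{lem-table}. Finally, let $\Lambda_i=2\cdot5^iR\tau t$.

\paragraph{Spread.}
Let $\BB$ be the set of nonnegative vectors in $\mathbb{R}^q$ of norm at most $1$. For a vector-valued function $F$ on a finite set, define
\[
\spr(F)=\avg_{x,x'}\|F(x)-F(x')\|,\qquad \dev(F)=\avg_x\bigl\|F(x)-\avg_{x'}F(x')\bigr\| .
\]
Convexity and the triangle inequality give
\begin{equation}\label{eq-spread}
\dev(F)\le\spr(F)\le2\dev(F),\qquad|\spr(F)-\spr(F')|\le2\avg_x\|F(x)-F'(x)\| .
\end{equation}
For functions on $\NN$, we also have $\spr(QF)\le\spr(F)$, because $Q$ is doubly stochastic.

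\subsection{The Routing Hierarchy}\label{sec-hier}

We build levels $i=0,\dots,L-1$ in order, using random choices for now. Level $i$ defines, for every $p\in\Pre_i$ and $a\in[k_i]$, a random \emph{transition} that either moves a token from $\NN_p$ to $\NN_{pa}$ or lets it \emph{die}. To \emph{forward} a token to $p$ is to apply the transitions for the successive nonempty prefixes of $p$. Level $i$ is built as follows.
\begin{enumerate}
\item Each $p\in\Pre_i$ gets a set $\HH_p$ of $R|\NN_p|$ \emph{hubs}, placed at independent uniformly random nodes. There are $RN$ hubs in all.
\item Each hub of $\HH_p$ sends $\tau$ tokens. Independently, each token takes $t$ steps of the lazy walk and is then forwarded to $p$.
\item During this level, each edge of $H$ admits at most $\Lambda_i$ crossings. A token that is refused is \emph{dropped}. If a token neither dies nor is dropped, its walk is a \emph{link} from its hub to a node of $\NN_p$.
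\item Each node discards as few of its links as possible so that at most $R\tau$ remain. Then each hub does the same so that, for each $a$, at most $\tau/k_i$ of its links end in $\NN_{pa}$. The remaining links are \emph{kept}.
\end{enumerate}
All ties are broken by fixed rules that depend only on addresses and token names.

The transition to $pa$ acts on a token at $s\in\NN_p$ in two steps. First, the token follows each kept link of $s$ backward with probability $1/(R\tau)$, and dies with the remaining probability. Second, at the hub it has reached, it follows each kept link that ends in $\NN_{pa}$ with probability $k_i/\tau$, and dies with the remaining probability.

Let $T_{pa}$ be the substochastic matrix of this transition. Define
\[
K_\emptyset=I,\qquad K_{pa}=K_pT_{pa},\qquad P_p=Q^tK_p,\qquad \pi_p(s)=\avg_vK_p(v,s)=\avg_vP_p(v,s).
\]
Thus $K_p$ describes forwarding to $p$, and $P_p$ describes Step~2.

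\begin{lemma}[Length and load]\label{lem-load}
The following hold for every outcome of the levels before $i$, where $0\le i\le L$.
\begin{enumerate}
\item $\pi_p(s)\le1/|\NN_p|$ for all $p\in\Pre_i$ and $s\in\NN_p$.
\item Forwarding to a prefix in $\Pre_i$ takes at most $(3^i-1)t$ steps. In particular, links of level $i$ have length at most $3^it$.
\item For each $p\in\Pre_i$, forward $|\NN_p|$ tokens to $p$, each from a uniformly random node. Then each edge is crossed at most $(5^i-1)t$ times in expectation.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds for $p=\emptyset$. Assume it for $p\in\Pre_j$, and forward a token from a uniformly random node to $pa$. It follows a given kept link of $p$ backward with probability at most $1/(R\tau|\NN_p|)$. A hub has at most $\tau$ links, so the token reaches a given hub with probability at most $1/(R|\NN_p|)$. It therefore follows a given kept link into $\NN_{pa}$ with probability at most
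\[
k_j/(R\tau|\NN_p|)=1/(R\tau|\NN_{pa}|).
\]
A node has at most $R\tau$ kept links, which proves the claim for $pa$.

The second claim follows by induction from $2\sum_{j<i}3^jt=(3^i-1)t$.

For the third, consider a kept link of a prefix $p\in\Pre_j$ with $j<i$, ending in $\NN_{pa}$. Exactly $|\NN_p|$ tokens have a target that extends $p$, and $|\NN_{pa}|$ have one that extends $pa$. By the bounds above, the link is followed at most $2/(R\tau)$ times in expectation. The links of level $j$ have congestion $\Lambda_j$, and $2\sum_{j<i}\Lambda_j/(R\tau)=(5^i-1)t$.
\end{proof}

\subsection{Fixing the Random Choices}

Every random choice above is uniform in one of the fixed sets $\NN$, $[2r]$, $[R\tau]$, and $[\tau/k_i]$. We list them in advance in a \emph{table}, indexed by hub, token, and step. The table and the list of matchings determine the hierarchy.

The \emph{free run} of level $i$ is what its tokens would do if none of them were dropped. For $p\in\Pre_i$, a function $g:\NN_p\to\BB$, and a hub $h\in\HH_p$, let $\tilde g(h)$ be the average of $g$ at the ends of the $\tau$ tokens of $h$ in the free run. A token that dies contributes $0$. Define
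\[
e_p=\sup_{g:\NN_p\to\BB,\ z\in\BB}\ \Bigl|\avg_{h\in\HH_p}\|\tilde g(h)-z\|-\avg_{v\in\NN}\|(P_pg)(v)-z\|\Bigr| .
\]
In the free run, let $Y_e$ be the number of crossings of the edge $e$, and let $Y_s$ be the number of surviving tokens that end at the node $s$. Put
\[
E_1=\avg_{p\in\Pre_i}e_p,\qquad E_2=\frac{\sum_e(Y_e-\Lambda_i)_+}{RN\tau},\qquad E_3=\frac{\sum_s(Y_s-R\tau)_+}{RN\tau}.
\]
Level $i$ is \emph{good} if $E_1+E_2+E_3\le\eta$.

\begin{lemma}[One table for all graphs]\label{lem-table}
There is a table for which all levels are good for every list of $r$ matchings on $\NN$.
\end{lemma}
\begin{proof}
Fix the matchings and the levels before $i$. The free runs of different hubs of level $i$ are then independent. We first bound the three expectations.

Fix $p$, $g$, and $z$. Given that $h$ is placed at $v$, the vector $\tilde g(h)$ is an average of $\tau$ independent vectors of Euclidean norm at most $1$ with mean $(P_pg)(v)$. Hence $\Ex\|\tilde g(h)-(P_pg)(v)\|\le\sqrt{q/\tau}$. So the independent variables $\|\tilde g(h)-z\|\in[0,2]$ have mean within $\sqrt{q/\tau}$ of $\avg_v\|(P_pg)(v)-z\|$.

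Round all coordinates of $g$ and $z$ down to multiples of $\eta/(100q)$. This changes the difference in the definition of $e_p$ by at most $\eta/25$. It leaves at most $M=(1+100q/\eta)^{q(|\NN_p|+1)}$ pairs $(g,z)$. By Hoeffding's lemma, the largest deviation of these $M$ averages from their means is at most $\sqrt{2\ln(2M)/|\HH_p|}$ in expectation. Since $|\HH_p|=R|\NN_p|$,
\[
\Ex E_1\le\eta/25+\sqrt{q/\tau}+O\bigl(\sqrt{q\log(q/\eta)/R}\,\bigr).
\]

The lazy walks contribute at most $R\tau t$ to $\Ex Y_e$, and they end at uniformly distributed nodes. By Lemma~\ref{lem-load}, $\Ex Y_e\le5^iR\tau t=\Lambda_i/2$. Each hub contributes between $0$ and $\tau\ell$ to $Y_e$, so the variance of $Y_e$ is at most $\tau\ell\Lambda_i/2$. The inequality $(x-y)_+\le x^2/(4y)$, with $x=Y_e-\Ex Y_e$ and $y=\Lambda_i/2$, gives $\Ex(Y_e-\Lambda_i)_+\le\tau\ell/4$. There are at most $rN$ edges, so $\Ex E_2\le r\ell/R$.

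Lemma~\ref{lem-load} also gives $\Ex Y_s\le R\tau$. Each hub contributes between $0$ and $\tau$ to $Y_s$, so its variance is at most $R\tau^2$. Hence $\Ex E_3\le1/\sqrt R$.

For $\tau$ and $R$ as chosen, $\Ex[E_1+E_2+E_3]\le\eta/2$. Changing the choices of one hub changes $E_1$, $E_2$, and $E_3$ by at most $2/(RN)$, $\ell/(RN)$, and $1/(RN)$. By McDiarmid's bounded differences inequality~\cite{McD89}, the level fails to be good with probability at most
\[
\exp\Bigl(-\frac{\eta^2RN}{2(\ell+3)^2}\Bigr).
\]
Take $R\ge2(\ell+3)^2\eta^{-2}(r\ln N+L)$. There are $L$ levels and at most $N^{rN}$ lists of matchings, so the total failure probability is at most $Le^{-LN}<1$.
\end{proof}

Every vertex computes the lexicographically first such table, without communication. This is a finite computation, since each $e_p$ is the maximum of a piecewise linear function over a polytope. From now on the hierarchy is built deterministically from this table, and all levels are good. The matrices $T_{pa}$ are still defined from the kept links as in Section~\ref{sec-hier}.

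\subsection{Extracting a Linked Set}

Let $f(v)=\avg_{p\in\Pre_L}K_p(v,p)$ be the probability that a token forwarded from $v$ to a uniformly random address arrives. We compute $f=f_\emptyset$ from $f_p=1$ for $p\in\Pre_L$ and $f_p=\avg_aT_{pa}f_{pa}$. Let $W=\{v:f(v)\ge3/4\}$.

\begin{lemma}[$W$ is linked]\label{lem-linked}
If $|X|\le N/2$, then $|X\cap W|\le4\cdot5^Lt\,|\partial_HX|$.
\end{lemma}
\begin{proof}
Forward one token from every node to a uniformly random address. The expected loads are those in Lemma~\ref{lem-load} with $i=L$, so each edge is crossed at most $5^Lt$ times in expectation. A token from $X\cap W$ arrives at an address outside $X$ with probability at least $3/4-1/2=1/4$, and it then crosses $\partial_HX$.
\end{proof}

If $|W|\ge N/2$, we output $W$, with $\alpha=4\cdot5^Lt=2^{O(L)}\log^{10}n$. To handle the other case, define
\[
\sigma_p(g)=\spr(P_pg)\qquad\text{for }g:\NN_p\to\BB .
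\]
For $p\in\Pre_i$ with $i<L$, let $\chi_p$ map each node of $\NN_{pa}$ to the $a$th unit vector. Put $s_i=\avg_{p\in\Pre_i}\sigma_p(\chi_p)$.

\begin{lemma}[Failure implies a biased digit]\label{lem-bias}
If $|W|<N/2$, then $s_i\ge3^{-L}/10$ for some $i<L$.
\end{lemma}
\begin{proof}
Let $\lambda_i=1-\avg_{p\in\Pre_i}\|\pi_p\|$. Then $\lambda_0=0$, and $\lambda_L=1-\avg_vf(v)>1/8$. Let $\xi_i$ be the fraction of the tokens of level $i$ that do not become kept links. There are four ways for this to happen.
\begin{itemize}
\item The token dies in the free run. Taking $g$ to be a constant unit vector and $z=0$ in the definition of $e_p$ bounds this fraction by $\lambda_i+E_1$.
\item It is dropped. An edge $e$ drops at most $(Y_e-\Lambda_i)_+$ tokens, so this fraction is at most $E_2$.
\item A node discards it. This fraction is at most $E_3$.
\item A hub discards it. Let $z_p=\avg_v(P_p\chi_p)(v)$. Its coordinates are at most $1/k_i$ by Lemma~\ref{lem-load}. So a hub $h\in\HH_p$ discards at most $\tau\|\tilde\chi_p(h)-z_p\|$ links. Averaging over $h$ and $p$, and using $\dev(P_p\chi_p)\le\sigma_p(\chi_p)$, bounds this fraction by $s_i+E_1$.
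\end{itemize}
Hence $\xi_i\le\lambda_i+s_i+2\eta$.

Let a hub $h\in\HH_p$ have $m_h\tau$ kept links. Start a token at a uniformly random node of $\NN_p$, and apply the transition to a uniformly random child of $p$. The token reaches $h$ with probability $m_h/|\HH_p|$, and then survives with probability $m_h$. So it dies with probability
\[
1-\avg_hm_h^2\le2\bigl(1-\avg_hm_h\bigr).
\]
Since $\pi_p$ is pointwise at most the uniform distribution, the mass that $\pi_p$ loses in this transition is no larger. Averaging over $p$,
\[
\lambda_{i+1}\le\lambda_i+2\xi_i\le3\lambda_i+2s_i+4\eta .
\]
Thus $1/8<\lambda_L\le3^L(\max_is_i+2\eta)$. The lemma follows because $2\eta\le3^{-L}/400$.
\end{proof}

\subsection{Finding a Witness}

\begin{lemma}[Witness]\label{lem-witness}
If $|W|<N/2$, we can compute $g:\NN\to\BB$ with $\spr(Q^tg)\ge16\beta$.
\end{lemma}

We use the first $k$ coordinates of $\mathbb{R}^q$ for the functions $\chi_p$. The others form one group of $q_1^2$ coordinates per level, indexed by $\mathbb{F}_{q_1}^2$. Names of hubs and nodes have $O(\log n)\le\log^2n$ bits. Read a name as the coefficients of a polynomial over $\mathbb{F}_{q_1}$. Its \emph{level-$i$ code} is the uniform distribution on the graph of this polynomial, placed in group $i$. Two such graphs share at most half of their points. So for distinct names $C,C'$ and numbers $\rho,\rho'\ge0$,
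\begin{equation}\label{eq-code}
\|\rho\code_i(C)-\rho'\code_i(C')\|\ge(\rho+\rho')/2 .
\end{equation}

\paragraph{Algorithm.}
We compute a function $g_p:\NN_p\to\BB$ for every prefix, starting with $g_p=0$ for $p\in\Pre_L$. For $i=L-1,\dots,0$, the \emph{candidates} of $p\in\Pre_i$ are $\chi_p$ and the functions $T_{pa}g_{pa}$ for $a\in[k_i]$. None of them uses group $i$.

For $g:\NN_p\to\BB$ and $h\in\HH_p$, let $\hat g(h)$ be $1/\tau$ times the sum of $g$ over the ends of all links of $h$, kept or not. Level $i$ is processed in three steps.
\begin{enumerate}
\item Let $\Gamma$ be the bipartite multigraph between the hubs of level $i$ and the nodes, with one edge per link. Apply Lemma~\ref{lem-ldd} to $\Gamma$ with parameter $\eta$. Each cluster $C$ lies inside $\HH_p\cup\NN_p$ for one $p$, and takes the smallest name among its members.
\item Each cluster $C$ selects a candidate $g_C$ that maximizes $\dev$ of $\hat g$ restricted to the hubs of $C$. A cluster without hubs selects any candidate.
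\item Each node $s\in\NN_p$ in cluster $C$ sets $g_p(s)=\frac12g_C(s)+\frac12\code_i(C)$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem-witness}]
Fix $p\in\Pre_i$. Let $o_p$ be the fraction of its tokens that are dropped. Let $x_p$ be the fraction that become links between different clusters. Then $\avg_p(e_p+o_p)\le\eta$ and $\avg_px_p\le\eta$.

Take any $g:\NN_p\to\BB$. Use the definition of $e_p$ twice, first with $z=\tilde g(h')$ and then with $z=(P_pg)(v)$. This gives $|\spr(\tilde g)-\sigma_p(g)|\le2e_p$. Also $\avg_h\|\tilde g(h)-\hat g(h)\|\le o_p$. By~\eqref{eq-spread},
\begin{equation}\label{eq-estimate}
|\spr(\hat g)-\sigma_p(g)|\le2(e_p+o_p).
\end{equation}
This holds for all $g$, including those that depend on the links.

Let a hub $h$ in cluster $C$ have $\rho_h\tau$ links, and put
\[
F(h)=\tfrac12\hat g_C(h)+\tfrac12\rho_h\code_i(C).
\]
Only links that leave $C$ make $F(h)$ differ from $\hat g_p(h)$. So $\avg_h\|F(h)-\hat g_p(h)\|\le2x_p$, and $\spr(\hat g_p)\ge\spr(F)-4x_p$.

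We claim that $\spr(F)\ge\spr(\hat g)/4$ for every candidate $g$. Split the pairs of hubs $(h,h')$ into two kinds.
\begin{itemize}
\item If $h$ and $h'$ lie in different clusters, then~\eqref{eq-code} gives
\[
\|F(h)-F(h')\|\ge(\rho_h+\rho_{h'})/4\ge\|\hat g(h)-\hat g(h')\|/4 .
\]
\item If both lie in $C$, then $\|F(h)-F(h')\|\ge\|\hat g_C(h)-\hat g_C(h')\|/2$. By~\eqref{eq-spread} and the choice of $g_C$, the spread of $\hat g_C$ on the hubs of $C$ is at least half that of $\hat g$.
\end{itemize}
Summing over all pairs proves the claim. With~\eqref{eq-estimate}, every candidate $g$ satisfies
\[
\sigma_p(g_p)\ge\tfrac14\sigma_p(g)-4x_p-\tfrac52(e_p+o_p).
\]

Since $P_pT_{pa}=P_{pa}$, we have $\sigma_p(T_{pa}g_{pa})=\sigma_{pa}(g_{pa})$. Hence $w_i=\avg_{p\in\Pre_i}\sigma_p(g_p)$ satisfies
\[
w_i\ge\tfrac14\max\{s_i,w_{i+1}\}-7\eta .
\]
By Lemma~\ref{lem-bias},
\[
w_0\ge4^{-L}\max_is_i-10\eta\ge12^{-L}/20=16\beta .
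\]
As $w_0=\spr(Q^tg_\emptyset)$, we can take $g=g_\emptyset$.
\end{proof}

\subsection{From a Witness to a Sparse Cut}

We use the standard fact that a random walk is smooth at a time when its entropy grows slowly; see, for example,~\cite{BDKY15}.

\begin{lemma}[Rounding]\label{lem-round}
Given $g:\NN\to\BB$ with $\spr(Q^tg)\ge16\beta$, we can compute a set $X$ with $\beta N\le|X|\le N/2$ and $|\partial_HX|\le|X|/4$.
\end{lemma}
\begin{proof}
Append the coordinate $1-\|g(v)\|$ to each $g(v)$ to obtain a distribution $F_0(v)$ on $q+1$ points. Let $F_j=Q^jF_0$. For all $j\le t$ we have $\spr(F_j)\ge\spr(F_t)\ge16\beta$.

The sum $\sum_v\Ent(F_j(v))$ lies between $0$ and $N\ln(q+1)$. So for some $j<t$, it grows by at most $N\ln(q+1)/t$ from $j$ to $j+1$. For this $j$, inequality~\eqref{eq-pinsker} and double stochasticity give
\[
\Xi:=\sum_{v,u}Q(v,u)\|F_j(u)-F_{j+1}(v)\|^2\le2N\ln(q+1)/t .
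\]
Since $Q(v,v)\ge1/2$, we have $\sum_v\|F_j(v)-F_{j+1}(v)\|^2\le2\Xi$. By the triangle inequality,
\begin{equation}\label{eq-energy}
\sum_{\{u,v\}\in E(H)}\|F_j(u)-F_j(v)\|^2=r\sum_{v,u}Q(v,u)\|F_j(u)-F_j(v)\|^2\le6r\,\Xi=O\Bigl(\frac{rN\log n}{t}\Bigr).
\end{equation}

Let $D_0=O(r\beta^{-1}\log^3n)$ be the diameter bound in Lemma~\ref{lem-ldd} for $\rho=\beta/(4r)$. Call an edge \emph{long at time $j$} if $\|F_j(u)-F_j(v)\|>8\beta/D_0$. By~\eqref{eq-energy} and the choice of $t$, at some time $j<t$ at most $\beta N/8$ edges are long. We find such a time with $t$ aggregations. Delete its long edges, and apply Lemma~\ref{lem-ldd} to the rest of $H$ with $\rho=\beta/(4r)$. As $H$ has at most $rN/2$ edges, at most $\beta N/4$ edges of $H$ join different clusters.

The Steiner trees avoid long edges. So $\|F_j(u)-F_j(v)\|\le8\beta$ whenever $u$ and $v$ share a cluster. If a cluster has $(1-\zeta)N$ nodes, then $16\beta\le\spr(F_j)\le8\beta+4\zeta$. Hence every cluster has at most $(1-2\beta)N$ nodes.

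Order the clusters by name. By binary search, find the shortest initial segment that contains at least $\beta N$ nodes. It contains at most $(1-\beta)N$ nodes. Let $X$ be the smaller of this set and its complement. Then $\beta N\le|X|\le N/2$ and $|\partial_HX|\le\beta N/4\le|X|/4$.
\end{proof}

\subsection{Round Complexity Analysis}

Each token records its walk and reports it back to its hub, so both ends of a link know the whole link. The tokens of level $i$ make at most $\ell$ steps and cross each edge at most $\Lambda_i$ times. Thus a level is built in $O(\ell)$ rounds of $H$ with messages of $O(\Lambda_L\ell)$ words. In the same way, $B$ words can be sent along every link of a level in $O(\ell)$ rounds, with messages of $O(\Lambda_L(B+\ell))$ words.

Two such exchanges apply all matrices $T_{pa}$ of a level, and one more gives each hub the values $\hat g(h)$ of all candidates. One exchange simulates a round of $\Gamma$. So Lemma~\ref{lem-ldd} runs on $\Gamma$ in $\poly(Z)$ rounds of $H$. A cluster selects its candidate with two sums over its Steiner tree, one for the means and one for the deviations. Each message in these steps contains $O(kq)$ numbers. The proof of Lemma~\ref{lem-round} needs $t$ multiplications by $Q$, one run of Lemma~\ref{lem-ldd} on $H$, and $O(t+\log n)$ aggregations. One more aggregation computes $|W|$.

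All arithmetic is exact. The numbers in any one sum are rationals with a common denominator of $\poly(Z)$ bits. Altogether we use $\poly(Z)$ rounds and aggregations, and messages of $b=\poly(k,Z)=n^{O(1/L)}\poly(Z)$ words. With Lemmas~\ref{lem-linked}, \ref{lem-witness}, and~\ref{lem-round}, this proves Theorem~\ref{thm-player}. \qed

\section{Conclusions and Open Questions}\label{sec-open}

Our cut player loses only a constant factor per level of its hierarchy. This removes the $\log\log n$ term from the exponent in the deterministic decomposition of~\cite{CS20}. Together with bundling, it gives polylogarithmically many rounds once the average degree reaches $n^{\Omega(1/\log\log n)}$.

\paragraph{Open questions.}
Is there a deterministic algorithm with $\phi=\eps/\poly\log n$ and $\poly(\eps^{-1},\log n)$ rounds on bounded-degree graphs? We neither prove nor rule this out. Our certificate of expansion is a routing scheme, and Theorem~\ref{thm-general} already has the same $2^{O(\sqrt{\log n})}$ form as the randomized routing bound of~\cite{GL18}. A faster algorithm seems to need either faster routing or a different kind of certificate.

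On sparse graphs, we reach polylogarithmic conductance in $n^{O(1/\log\log n)}$ rounds for constant $\eps$. Can it be reached in $2^{O(\sqrt{\log n})}$ rounds?

Finally, can the table of Lemma~\ref{lem-table} be constructed explicitly? This would remove our only use of unbounded local computation.

\appendix
\section{Flows and Trimming}\label{sec-flow}

The algorithms below use push--relabel~\cite{GT88} with a bounded number of levels~\cite{HRW20}. The synchronous implementation and the trimming method follow Chen et al.~\cite{CMPS25}, who build on~\cite{SW19}. We give proofs because we need different statements.

Flows are integral and use only edges inside $U$. A flow has \emph{congestion} $c$ if it puts at most $c$ units on each edge. Let $\out_f(v)$ be the net flow out of $v$. For $e\in\partial S$, let $f(e)$ be the signed flow on $e$ out of $S$. Supplies $x$, sink capacities $y$, absorbed amounts $a$, and excesses $z$ are nonnegative integer functions on $U$. All numbers are at most $n^{O(1)}$.

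\begin{lemma}[Approximate flow]\label{lem-flow}
Let $c\ge1$ be an integer, let $0<\theta<1$, and let $f_0$ be a flow of congestion $c$. Let $\Sigma\ge x(U)$, and assume that $\Sigma\ge\vol(U)$ or $y\ge\deg$. In $D\poly(c/\theta)$ rounds we can find a flow $f$ of congestion $c$, a set $S\subseteq U$, and functions $a\le y$ and $z$ such that
\[
x+\out_{f_0}=\out_f+a+z
\]
and
\[
a=y\text{ on }S,\qquad z(U\setminus S)\le\theta\Sigma,\qquad\sum_{e\in\partial S}(c-f(e))\le\theta\Sigma .
\]
\end{lemma}
\begin{proof}
Let $h=\lceil2c/\theta\rceil$. Start with $f=f_0$, $a=0$, $z=x$, and all vertices at level $0$. Excess at a level below $h$ is \emph{active}. Repeat the following steps.
\begin{enumerate}
\item Every vertex absorbs as much of its excess as $a\le y$ permits. Stop if the total active excess is at most $\theta\Sigma$.
\item Every vertex pushes as much as it can of the active excess it had after Step~1. It uses only edges to neighbors exactly one level lower, and respects the congestion bound.
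\item Every vertex that could not push all of that excess rises by one level.
\end{enumerate}
A vertex at a positive level has $a(v)=y(v)$. Either assumption therefore implies that these vertices have total volume at most $\Sigma$. Also, an edge that descends by two or more levels always carries $c$ units downward. Indeed, a vertex rises only when all its descending edges are saturated, and no push goes upward.

Consider the nonnegative potential $\sum_vz(v)\cdot\mathrm{level}(v)$, which starts at $0$. Absorption does not increase it, and pushing one unit decreases it by $1$. A rise of $v$ increases it by $z(v)\le x(v)+2c\deg(v)$, so all rises together add at most $3ch\Sigma$. In an iteration that does not stop, each active unit is either pushed or held by a vertex that rises. Each of these events occurs at most $3ch\Sigma$ times in total. Hence the process stops within $6ch/\theta+1$ iterations.

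Find a level $j\in[h]$ of volume at most $\Sigma/h$, and let $S$ consist of the vertices at levels $j$ and above. The first two properties are immediate. An edge of $\partial S$ that is not saturated outward has an end at level $j$. There are at most $\Sigma/h$ such edges, and each has $c-f(e)\le2c$. This gives the third property.
\end{proof}

\begin{lemma}[Cut or route]\label{lem-route}
Let $x\le\deg$, $y\le8\deg$, and $x(U)\le y(U)$. Let $c=\lceil8/\psi\rceil$ and $0<\theta<1$. In $D\poly(c/\theta)$ rounds we can find one of the following.
\begin{description}
\item[Cut:] A cut as in Definition~\ref{def-task}, with $\gamma=\theta/8$.
\item[Flow:] A flow $f$ of congestion $c$ with $x=\out_f+a+z$, where $a\le y$ and $z(U)\le3\theta\vol(U)$. We also get at least $x(U)-4\theta\vol(U)$ walks with congestion $c$ and dilation $c/\theta$. At most $x(v)$ of them start at $v$, and at most $y(v)$ end at $v$.
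\end{description}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-flow} with $f_0=0$ and $\Sigma=\vol(U)$. If $z(U)>3\theta\Sigma$, then $z(S)>2\theta\Sigma$. Summing flow conservation over $S$, and using $x(U)\le y(U)$, gives
\[
c|\partial S|+\theta\Sigma\le x(S)-y(S)\le\min\{x(S),y(U\setminus S)\}\le8\min\{\vol(S),\vol(U\setminus S)\}.
\]
So the side of smaller volume is the required cut.

Otherwise, each vertex pairs its supplied and incoming units with its outgoing, absorbed, and excess units. Following these pairs from each supplied unit gives $x(U)$ walks, which use every unit of flow on an edge at most once. At most $3\theta\Sigma$ of them end in excess. Their total length is at most $c\Sigma$, so at most $\theta\Sigma$ are longer than $c/\theta$. We trace all walks for $\lfloor c/\theta\rfloor$ steps and keep those that are absorbed.
\end{proof}

\begin{lemma}[Trimming]\label{lem-trim}
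Let $\kappa\ge1$ be an integer and let $z(U)\le\vol(U)$. Suppose that among any two disjoint subsets of $U$, at least one, say $S$, satisfies
\begin{equation}\label{eq-near}
\vol(S)\le\kappa|\partial S|+z(S).
\end{equation}
Let $J$ be an integer with $2^J>4J\vol(U)$. In $D\poly(\kappa J)$ rounds we can find a $3/(8\kappa)$-expander $C\subseteq U$ with $\vol(U\setminus C)\le8Jz(U)$.
\end{lemma}
\begin{proof}
Let $c=4J\kappa$. We maintain a set $C$, a flow $f$ of congestion $c$ inside $C$, and nonnegative integer functions $A$ and $x$ such that
\begin{equation}\label{eq-invariant}
4Jz(v)+c|E(\{v\},U\setminus C)|=\out_f(v)+A(v)+x(v)\qquad\text{for all }v\in C .
\end{equation}
Initially $C=U$, $f=0$, $A=0$, and $x=4Jz$.

Repeat the following $J$ times. Apply Lemma~\ref{lem-flow} inside $C$ with $f_0=f$, supply $x$, $y=\deg$, $\theta=1/4$, and $\Sigma=x(C)$. Let $f',S,a,z'$ be its output. Remove $S$ from $C$, let $f$ be the restriction of $f'$ to the new $C$, and add $a$ to $A$. For $v\in C$, set
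\[
x(v)=z'(v)+\sum_{e\in E(S,\{v\})}(c-f'(e)).
\]
An edge $e$ from $S$ to $v$ adds $c$ to the left side of~\eqref{eq-invariant}. Its removal adds $f'(e)$ to $\out_f(v)$, and it adds $c-f'(e)$ to $x(v)$. So~\eqref{eq-invariant} is preserved.

The new total supply is at most $\Sigma/4+\Sigma/4$, and $\vol(S)=a(S)\le\Sigma$. After $J$ repetitions we therefore have $x=0$, $A\le J\deg$, and $\vol(U\setminus C)\le8Jz(U)$.

Take any cut of $C$, and let $S$ be a side that satisfies~\eqref{eq-near}. Summing~\eqref{eq-invariant} over $S$ and dividing by $4J$ gives
\[
z(S)+\kappa|E(S,U\setminus C)|\le\kappa|E(S,C\setminus S)|+\vol(S)/4 .
\]
With~\eqref{eq-near}, this yields $\vol(S)\le2\kappa|E(S,C\setminus S)|+\vol(S)/4$. Hence $|E(S,C\setminus S)|\ge3\vol(S)/(8\kappa)$.
\end{proof}

\section{Bundling Walks}\label{sec-bundle}

Let $q_0=n^{O(1/L)}$ be the smallest power of two such that the pairs (identifier, bit) can be labeled by distinct vectors in $\mathbb{F}_{q_0}^L$. A \emph{bundle} is a set of $b$ walks with a common start and a common end.

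\begin{lemma}[Bundling]\label{lem-bundle}
Suppose that all vertices of $U$ have degree at least $\delta\ge4L^2q_0b/\theta^2$. Consider a family of walks inside $U$ with congestion $c$ and dilation $\ell$. Assume that at most $\deg(v)$ of them start at $v$, and at most $\deg(v)$ end at $v$. In $D\poly(c,\ell,Z)$ rounds we can deterministically compute a new family of walks inside $U$, partitioned into bundles, with the following properties.
\begin{enumerate}
\item It has congestion $3^Lc$ and dilation $3^L\ell$.
\item No vertex starts more walks than before, and no vertex ends more walks than before.
\item It has at most $\theta\vol(U)$ fewer walks than the given family.
\end{enumerate}
\end{lemma}
\begin{proof}
View the walks as the edges of a bipartite multigraph, with starts on the left and ends on the right. Each side is a copy of $U$, and all vertices of this multigraph have distinct labels in $\mathbb{F}_{q_0}^L$. We run $L$ iterations, and iteration $i$ chooses a vector $a_i\in\mathbb{F}_{q_0}^L$. We maintain that $a_1,\dots,a_i$ are linearly independent, and that the labels of the two ends of every edge have equal inner products with each of them. After iteration $L$, the ends of an edge would have equal labels, so no edge remains. Iteration $i$ has three steps.

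\emph{Extracting bundles.} While some $b$ edges are parallel, output them as a bundle and remove them. Afterwards every multiplicity $m_{uv}$ is less than $b$.

\emph{Choosing colors.} For a vector $a$ outside the span of $a_1,\dots,a_{i-1}$, let $\col(v)$ be the inner product of $a$ with the label of $v$. Let $n_v\le\deg(v)$ be the current number of edges at $v$, and let $n_{v,j}$ count those whose other end has color $j$. Put
\[
\imb(v)=\sum_{j\in\mathbb{F}_{q_0}}|n_{v,j}-n_v/q_0| .
\]
The labels of two distinct neighbors of $v$ differ by a nonzero vector orthogonal to $a_1,\dots,a_{i-1}$. For uniformly random $a$ outside the span, these neighbors get the same color with probability
\[
\frac{q_0^{L-1}-q_0^{i-1}}{q_0^L-q_0^{i-1}}\le\frac1{q_0}.
\]
It follows that $\Ex\sum_j(n_{v,j}-n_v/q_0)^2\le\sum_um_{uv}^2\le b\deg(v)$. By Cauchy--Schwarz,
\[
\Ex\imb(v)\le\sqrt{q_0b\deg(v)}\le\deg(v)\sqrt{q_0b/\delta}\le\frac{\theta\deg(v)}{2L}.
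\]
Summing over both sides gives $\Ex\sum_v\imb(v)\le\theta\vol(U)/L$.

We find a vector $a_i$ that meets this bound by the method of conditional expectations, as in~\cite{CPS20}. There are $n^{O(1)}$ candidates, and each vertex can evaluate its own term for all of them. We repeatedly split the list of candidates in half and keep the half with the smaller average. This takes $O(\log n)$ aggregations.

\emph{Reconnecting.} Give each edge $\{x',y\}$, with $x'$ on the left, the \emph{type} $\col(x')+\col(y)$. For each $j$, every vertex $v$ matches as many as possible of its edges of type $j$ to distinct edges at $v$ whose other end has color $j$. The number of edges left unmatched at $v$ is
\[
\sum_j\bigl(n_{v,j-\col(v)}-n_{v,j}\bigr)_+\le\imb(v).
\]
Suppose an edge $\{x',y\}$ is matched to $\{x,y\}$ at $y$ and to $\{x',y'\}$ at $x'$. We create a new edge $\{x,y'\}$, whose walk is the concatenation $x\to y\to x'\to y'$. Both $x$ and $y'$ have color equal to the type of $\{x',y\}$, so the invariant holds for the new edges. They replace all old edges.

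Each old edge is used at most once in each of the three positions. So no degree increases, and congestion and dilation at most triple. Each iteration loses at most $\theta\vol(U)/L$ edges, and every edge that is not lost is accounted for by a walk in a bundle. The bundles of all iterations have total congestion at most $\sum_{i<L}3^ic\le3^Lc$.

Apart from the aggregations, an iteration only sends $O(1)$ words along each current walk. This takes $O(9^Lc\ell)$ rounds.
\end{proof}

\end{document}
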